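\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{stmaryrd}
\usepackage{mathtools}
\nolinenumbers
\hideLIPIcs

\newcommand{\real}{\mathsf{Real}}
\newcommand{\qqm}{\mathbf{Qqm}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\psem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\fsem}[1]{\{\hspace{-2.25pt}| #1 |\hspace{-2.25pt}\}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tmt}{\mathsf{t}}
\newcommand{\tms}{\mathsf{s}}

\title{Differential Logical Relations, One Ball at a Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Differential logical relations, quantales, quasi-metrics}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago, Hoshino and Pistone proved that differential logical relations are the distances of a cartesian closed category of quasi-quasi-metric spaces, and derived from it a fundamental lemma and a principle for bounding the distance between two functions. We give a shorter, self-contained proof of these results. When a \emph{set} of functions is applied to a \emph{ball} of arguments, the two clauses defining the relation at function types become one inclusion, and currying leaves both sides of that inclusion unchanged. This accounts for the closed structure and for the fundamental lemma. One further inequality gives transitivity and the bounding principle, the latter for arbitrary spaces and with no induction on types. The same inequality shortens the description of the left observational quasi-metric.
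\end{abstract}

\section{Introduction}

Replacing a program by an approximation is safe only if the resulting error can be tracked through the code that uses it. For higher-order programs a single number is too coarse for this purpose, since two functions may be close on some arguments and far apart on others. \emph{Differential logical relations} \cite{DGY19} therefore take the distance between two functions to be a function, which receives an argument and an error on it, and returns an error on the result.

Which metric laws do such distances obey? Dal Lago, Hoshino and Pistone \cite{DHP25} answered with the notion of \emph{quasi$^2$-metric}, which keeps the triangle inequality and weakens $d(x,x)=0$ to $d(x,x)\le d(x,y)$. Their main theorem is that quasi$^2$-metric spaces form a cartesian closed category $\qqm$, whose exponentials are the differential logical relations, and that every simply typed term satisfies a \emph{fundamental lemma} with an explicit derivative. Their second theorem bounds the distance between two functions by their pointwise distance plus a common bound on their self-distances.

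In \cite{DHP25}, the fundamental lemma is obtained by interpreting terms in $\qqm$, whose structure maps are listed but not verified. The second theorem comes after three lemmas on self-distances, an inductive description of the left observational quasi-metric, and a computation with residuals. The aim of this paper is to show that two elementary observations suffice for all of this.

\subparagraph{Contributions} We prove the following, without assuming any result of \cite{DHP25}.
\begin{itemize}
\item The relation at function types is a single inclusion between sets (Lemma~\ref{lem:set}). The main theorem follows: cartesian closure is Theorem~\ref{thm:ccc}, and the fundamental lemma is Theorem~\ref{thm:fl}. The proof of the latter uses no category, no triangle inequality and no addition of distances. This is in Sections~\ref{sec:ccc} and~\ref{sec:fl}.
\item One inequality (Lemma~\ref{lem:shift}) gives the transitivity of exponentials, the second theorem in a sharper form (Theorem~\ref{thm:approx}), and one direction of the description of the observational quasi-metric (Proposition~\ref{prop:gamma}). This is in Sections~\ref{sec:ccc} and~\ref{sec:qm}.
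\item A separate proposition in the May 2025 text of \cite{DHP25} asserts that a variant $\eta$ of the relations yields partial quasi-metrics at all types. The results above do not depend on it, and Section~\ref{sec:eta} gives a counterexample.
\end{itemize}

\section{From Ternary Relations to Balls}
\label{sec:balls}

In this section we recall the definitions of \cite{DHP25} and restate them in terms of balls. We order distances as one orders real numbers, so that $\sqsupseteq$, $\otimes$ and $1$ of \cite{DHP25} are our $\le$, $+$ and $0$. Application is written by juxtaposition and associates to the left.

\subparagraph{Quasi$^2$-Metric Spaces}
A \emph{quantale} is here a complete lattice with a commutative monoid operation $+$ that distributes over infima and whose unit $0$ is the least element. In particular $+$ is monotone and $a\le a+b$. The basic example is $[0,+\infty]$.

\begin{definition}
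A \emph{quasi$^2$-metric space}, or just \emph{space}, $X$ consists of a set $|X|$, a quantale $\Q_X$ and a map $d\colon|X|\times|X|\to\Q_X$ such that
\begin{align}
d(x,x)&\le d(x,y), \tag{R}\label{eq:R}\\
d(x,z)&\le d(x,y)+d(y,z). \tag{T}\label{eq:T}
\end{align}
We write $\nm x=d(x,x)$ and $\ball(x,a)=\{y\mid d(x,y)\le a\}$.
\end{definition}

As in \cite{DHP25}, we identify $d$ with the ternary relation $\rho_X=\{(x,a,y)\mid d(x,y)\le a\}$; the relations of this form are the ones called $\Q$-closed there. Axiom \eqref{eq:R} says that
\begin{center}
\emph{a non-empty ball contains its centre.}
\end{center}
Thus $\ball(x,a)\ne\emptyset$ iff $\nm x\le a$. The \emph{left observational quasi-metric} of $X$ is the relation
\[
(x,a,y)\in q_X\iff d(x,z)\le a+d(y,z)\ \text{ for all }z,
\]
and axiom \eqref{eq:T} says that $\rho_X\subseteq q_X$.

\subparagraph{Products and Function Spaces}
The product $X\times Y$ has carrier $|X|\times|Y|$, quantale $\Q_X\times\Q_Y$ and the componentwise distance. It is a space, and its balls are rectangles:
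\begin{equation}\label{eq:rect}
\ball((x,y),(a,b))=\ball(x,a)\times\ball(y,b).
\end{equation}
The empty product is the one-point space over the one-element quantale.

The carrier of $X\Rightarrow Y$ is the set of all functions $|X|\to|Y|$. Its quantale $\Q_{X\Rightarrow Y}$ consists of the maps $a$ sending each $x\in|X|$ to a monotone function $a\,x\colon\Q_X\to\Q_Y$. The operations are pointwise; they preserve monotonicity, so the quantale laws are inherited from $\Q_Y$. The differential logical relation is defined by two clauses: $(f,a,g)\in\rho_{X\Rightarrow Y}$ iff
\[
(fx,\,a\,x\,b,\,fy)\in\rho_Y\quad\text{and}\quad(fx,\,a\,x\,b,\,gy)\in\rho_Y\qquad\text{for all }(x,b,y)\in\rho_X.
\]
Equivalently, $d(f,g)\le a$, where
\begin{equation}\label{eq:dist}
d(f,g)\,x\,b=\sup_{y\in\ball(x,b)}\ d(fx,fy)\vee d(fx,gy).
\end{equation}
This is monotone in $b$ because balls grow with their radius, and it visibly satisfies \eqref{eq:R}. Axiom \eqref{eq:T} is checked in Corollary~\ref{cor:T} and is not used for $X\Rightarrow Y$ before then.

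\begin{remark}\label{rem:div}
A blanket convention in \cite{DHP25} also asks quantales to be \emph{divisible}: if $u\le v$, then $v=u+w$ for some $w$. We never use this. It must in fact be dropped for $X\Rightarrow Y$ to be a space: for $X=Y=\mathbb R$, no monotone $w$ satisfies $\min(b,1)+w\,x\,b=1$ for all $b$.
\end{remark}

\section{Differential Logical Relations as Inclusions}
\label{sec:ccc}

In this section we make our two observations and deduce that $\qqm$ is cartesian closed.

\subparagraph{Applying Sets to Balls}
For a set $F$ of functions $|X|\to|Y|$ and $S\subseteq|X|$, let $F\cdot S=\{gy\mid g\in F,\ y\in S\}$. Given $f\colon|X|\to|Y|$ and $a\in\Q_{X\Rightarrow Y}$, we say that $(f,a)$ \emph{bounds} $F$ if
\[
F\cdot\ball(x,b)\subseteq\ball(fx,\,a\,x\,b)\qquad\text{for all }x,b.
\]

\begin{lemma}\label{lem:set}
If $f\in F$, then $F\subseteq\ball(f,a)$ iff $(f,a)$ bounds $F$.
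\end{lemma}
\begin{proof}
By definition, $g\in\ball(f,a)$ iff $(f,a)$ bounds $\{f,g\}$. Since $f\in F$, the union of the sets $\{f,g\}$ for $g\in F$ is $F$.
\end{proof}

So the clause about $fy$ disappears on sets that contain their centre, and by \eqref{eq:R} every non-empty ball is such a set. In particular,
\begin{equation}\label{eq:app}
\ball(f,a)\cdot\ball(x,b)\subseteq\ball(fx,\,a\,x\,b).
\end{equation}

For $f\colon|Z\times X|\to|Y|$ and $a\in\Q_{Z\times X\Rightarrow Y}$, put $\hat f\,z\,x=f(z,x)$ and $\hat a\,z\,c\,x\,b=a\,(z,x)\,(c,b)$. A map is monotone in $(c,b)$ iff it is monotone in each variable, so $a\mapsto\hat a$ is a bijection onto $\Q_{Z\Rightarrow(X\Rightarrow Y)}$. Let $\hat F=\{\hat g\mid g\in F\}$.

\begin{lemma}[Currying]\label{lem:curry}
If $f\in F$, then $(f,a)$ bounds $F$ iff $(\hat f,\hat a)$ bounds $\hat F$.
\end{lemma}
\begin{proof}
Empty balls impose no condition on either side, so fix a non-empty $U=\ball(z,c)$. Then $z\in U$, hence $\hat fz\in\hat F\cdot U$. By Lemma~\ref{lem:set}, $\hat F\cdot U\subseteq\ball(\hat fz,\hat a\,z\,c)$ iff
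\[
(\hat F\cdot U)\cdot\ball(x,b)\subseteq\ball(\hat f\,z\,x,\ \hat a\,z\,c\,x\,b)\qquad\text{for all }x,b.
\]
By \eqref{eq:rect} the left side is $F\cdot\ball((z,x),(c,b))$, and the right side is $\ball(f(z,x),\,a\,(z,x)\,(c,b))$.
\end{proof}

\subparagraph{Changing the Centre}
Call $a\in\Q_{X\Rightarrow Y}$ a \emph{vertical bound} from $f$ to $g$ if $(fx,\,a\,x\,b,\,gx)\in q_Y$ whenever $\nm x\le b$. Since $\rho_Y\subseteq q_Y$, it suffices that $d(fx,gx)\le a\,x\,b$ whenever $\nm x\le b$.

\begin{lemma}\label{lem:shift}
If $a$ is a vertical bound from $f$ to $g$, then for every $h\colon|X|\to|Y|$,
\[
d(f,h)\le\nm f\vee\bigl(a+d(g,h)\bigr).
\]
\end{lemma}
\begin{proof}
Let $y\in\ball(x,b)$, so that $\nm x\le b$. The two terms of \eqref{eq:dist} for $d(f,h)$ satisfy
\[
d(fx,fy)\le\nm f\,x\,b,\qquad d(fx,hy)\le a\,x\,b+d(gx,hy)\le a\,x\,b+d(g,h)\,x\,b.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:T}
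If $X$ and $Y$ are spaces, so is $X\Rightarrow Y$.
\end{corollary}
\begin{proof}
Taking $y=x$ in \eqref{eq:dist} shows that $a=d(f,g)$ is a vertical bound from $f$ to $g$. As $\nm f\le a$, Lemma~\ref{lem:shift} gives \eqref{eq:T}.
\end{proof}

\subparagraph{The Category $\qqm$}
The objects of $\qqm$ are the spaces. A morphism $X\to Y$ is a triple $(f,a,f')\in\rho_{X\Rightarrow Y}$, that is, a triple such that $(f,a)$ bounds $\{f,f'\}$. The identity is $(\mathrm{id},\ \lambda x\,b.\,b,\ \mathrm{id})$, and
\[
(g,e,g')\circ(f,a,f')=\bigl(g\circ f,\ \lambda x\,b.\ e\,(fx)\,(a\,x\,b),\ g'\circ f'\bigr).
\]

\begin{theorem}\label{thm:ccc}
$\qqm$ is a cartesian closed category, with products $X\times Y$ and exponentials $X\Rightarrow Y$.
\end{theorem}
\begin{proof}
Composites are morphisms because
\[
\{g\circ f,g'\circ f'\}\cdot\ball(x,b)\subseteq\{g,g'\}\cdot\ball(fx,\,a\,x\,b)\subseteq\ball\bigl(g(fx),\,e\,(fx)\,(a\,x\,b)\bigr).
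\]
The category laws hold because composition of triples is ordinary composition of the maps $(x,b)\mapsto(fx,a\,x\,b)$ and of the maps $f'$.

Every space has exactly one morphism to the empty product. A set lies in a rectangle iff its projections lie in the sides, so by \eqref{eq:rect} a triple into $X\times Y$ is a morphism iff its two components are. The components of the identity are the projections, and composing with them extracts components. This gives products.

By Corollary~\ref{cor:T}, $X\Rightarrow Y$ is an object. By Lemma~\ref{lem:curry} with $F=\{f,f'\}$, currying the three entries is a bijection $\qqm(Z\times X,Y)\cong\qqm(Z,X\Rightarrow Y)$. It is natural in $Z$: precomposing with $(g,e,g')\times\mathrm{id}$ before currying, or with $(g,e,g')$ after it, gives in both cases
\[
\bigl(\lambda w\,x.\,f(gw,x),\ \ \lambda w\,c\,x\,b.\ a\,(gw,x)\,(e\,w\,c,b),\ \ \lambda w\,x.\,f'(g'w,x)\bigr).\qedhere
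\]
\end{proof}

\section{The Fundamental Lemma}
\label{sec:fl}

In this section we prove the fundamental lemma directly from \eqref{eq:rect}, \eqref{eq:app} and Lemma~\ref{lem:curry}.

\subparagraph{Terms and Their Derivatives}
The language is the simply typed $\lambda$-calculus with products over the base type $\real$. It has a constant $\underline r$ for each $r\in\mathbb R$, and a term former $\phi(\tmt_1,\dots,\tmt_n)$ for each function $\phi\colon\mathbb R^n\to\mathbb R$. We read $\real$ as the space $\mathbb R$ with distance $|x-y|\in[0,+\infty]$. Compound types are read through $\times$ and $\Rightarrow$, and a context $\Gamma$ is read as the product of its types.

A term $\Gamma\vdash\tmt:\tA$ has its usual set-theoretic meaning $\psem\tmt\colon|\Gamma|\to|\tA|$. Its \emph{derivative} $\fsem\tmt$ is defined as in \cite{DHP25}:
\begin{align*}
\fsem{\mathsf x_i}\,x\,a&=a_i, &
\fsem{\langle\tmt,\tms\rangle}\,x\,a&=(\fsem\tmt\,x\,a,\ \fsem\tms\,x\,a),\\
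\fsem{\underline r}\,x\,a&=0, &
\fsem{\mathsf{fst}(\tmt)}\,x\,a&=\pi_1(\fsem\tmt\,x\,a),\\
\fsem{\tmt\,\tms}\,x\,a&=\fsem\tmt\,x\,a\,(\psem\tms x)\,(\fsem\tms\,x\,a), &
\fsem{\mathsf{snd}(\tmt)}\,x\,a&=\pi_2(\fsem\tmt\,x\,a),\\
\fsem{\lambda\mathsf y.\tmt}\,x\,a\,y\,b&=\fsem\tmt\,(x,y)\,(a,b), &
\fsem{\phi(\vec\tmt\,)}\,x\,a&=\phi^{\mathrm d}\bigl((\psem{\tmt_i}x)_i,(\fsem{\tmt_i}\,x\,a)_i\bigr),
\end{align*}
where $\phi^{\mathrm d}(y,b)=\sup\{|\phi(y)-\phi(z)|\mid z\in\ball(y,b)\}$, the ball being taken in $\real^n$. Projections, pairing, $\phi^{\mathrm d}(y,-)$ and $(a,b)\mapsto a\,x\,b$ are monotone, and currying preserves monotonicity. Hence $\fsem\tmt\in\Q_{\Gamma\Rightarrow\tA}$.

\begin{theorem}[Fundamental Lemma]\label{thm:fl}
If $\Gamma\vdash\tmt:\tA$ and $(x,a,x')\in\rho_\Gamma$, then
\[
(\psem\tmt x,\ \fsem\tmt\,x\,a,\ \psem\tmt x')\in\rho_\tA.
\]
\end{theorem}
\begin{proof}
The claim is that $(\psem\tmt,\fsem\tmt)$ bounds $\{\psem\tmt\}$. Writing $U=\ball(x,a)$ and $U_\tmt=\ball(\psem\tmt x,\fsem\tmt\,x\,a)$, this says that $\psem\tmt(U)\subseteq U_\tmt$ for all $x,a$. We argue by induction on $\tmt$.
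\begin{itemize}
\item For variables, pairs and projections, use \eqref{eq:rect}. For constants, $r\in\ball(r,0)$.
\item For $\phi(\vec\tmt\,)$, the image of $U$ lies in $\phi(U_{\tmt_1}\times\dots\times U_{\tmt_n})$, which lies in $U_{\phi(\vec\tmt\,)}$ by the definition of $\phi^{\mathrm d}$.
\item For applications, $\psem{\tmt\,\tms}(U)\subseteq U_\tmt\cdot U_\tms\subseteq U_{\tmt\,\tms}$ by \eqref{eq:app}.
\item For $\lambda\mathsf y.\tmt$, apply Lemma~\ref{lem:curry} with $F=\{\psem\tmt\}$.\qedhere
\end{itemize}
\end{proof}

\section{Vertical Bounds and Observational Quasi-Metrics}
\label{sec:qm}

In this section we draw the remaining consequences of Lemma~\ref{lem:shift}.

\subparagraph{Bounding the Distance Between Functions}
The second theorem of \cite{DHP25} is the last assertion below, for $X$ a type and $Y=\real$.

\begin{theorem}\label{thm:approx}
Let $X,Y$ be spaces, $f,f'\colon|X|\to|Y|$ and $a,a'\in\Q_{X\Rightarrow Y}$. Suppose that $d(fx,f'x)\le a\,x\,b$ for all $(x,b,x')\in\rho_X$. Then
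\[
d(f,f')\le\nm f\vee(a+\nm{f'}).
\]
In particular, if $(f,a',f)$ and $(f',a',f')$ belong to $\rho_{X\Rightarrow Y}$, so does $(f,a+a',f')$.
\end{theorem}
\begin{proof}
Take $g=h=f'$ in Lemma~\ref{lem:shift}.
\end{proof}

\begin{remark}
Write $u\ominus v=\inf\{w\mid u\le w+v\}$ for the residual. The proof in \cite{DHP25} ends with the inequality $(\nm f\ominus\nm{f'})+\nm{f'}\le a'$, which can fail because $\Q_{\real\Rightarrow\real}$ is not divisible. Take $fx=\min(|x|,1)$, $f'x=\min(\max(|x|-1,0),1)$ and $a'$ constantly $1$. The residual is at least $1$ at $(x,b)=(0,1)$, hence also at $(0,2)$, where $\nm{f'}$ equals $1$. The proof above avoids this step.
\end{remark}

\subparagraph{The Left Observational Quasi-Metric}
Although Theorem~\ref{thm:approx} no longer needs it, we also recover the inductive description of $q_\tA$. The relations $\gamma_\tA$ of \cite{DHP25} are given by $\gamma_\real=\rho_\real$, componentwise at product types, and by letting $(f,a,g)\in\gamma_{\tA\Rightarrow\tB}$ iff
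\begin{enumerate}
\item[(i)] $(fx,\,a\,x\,b,\,gx)\in\gamma_\tB$ whenever $\nm x\le b$, and
\item[(ii)] $\nm f\le a+e$ whenever $\nm g\le e$; equivalently, $\nm f\le a+\nm g$.
\end{enumerate}
The next lemma is due to \cite{DHP25}; we include its proof.

\begin{lemma}\label{lem:sep}
For all types $\tA,\tB$, all $x\in|\tA|$ and all $f,g\in|\tA\Rightarrow\tB|$,
\[
\ball(x,\nm x)=\{x\}\qquad\text{and}\qquad d(f,g)\,x\,\nm x=d(fx,gx).
\]
\end{lemma}
\begin{proof}
The second equation follows from the first by \eqref{eq:dist} and \eqref{eq:R}. We prove the first by induction on the type. It is clear for $\real$ and for products. If $d(f,g)\le\nm f$ at type $\tA\Rightarrow\tB$, then evaluating at $(x,\nm x)$ gives $d(fx,gx)\le\nm{fx}$, so $gx=fx$ for every $x$.
\end{proof}

\begin{proposition}\label{prop:gamma}
For every type $\tA$ we have $q_\tA=\theta_\tA=\gamma_\tA$, where
\[
\theta_\tA=\{(x,a,y)\mid d(x,y)\le a+\nm y\}.
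\]
\end{proposition}
\begin{proof}
We use induction on the type. At $\real$ all three relations say $|x-y|\le a$, and at products all three are componentwise. At $\tA\Rightarrow\tB$ we prove a cycle of inclusions.

\emph{$q\subseteq\theta$.} Take $z=y$ in the definition of $q$.

\emph{$\theta\subseteq\gamma$.} Let $d(f,g)\le a+\nm g$. Then (ii) holds by \eqref{eq:R}. If $\nm x\le b$, evaluating at $(x,\nm x)$ and using Lemma~\ref{lem:sep} gives
\[
d(fx,gx)\le a\,x\,\nm x+\nm{gx}\le a\,x\,b+\nm{gx}.
\]
This is (i), since $\theta_\tB=\gamma_\tB$.

\emph{$\gamma\subseteq q$.} Since $\gamma_\tB=q_\tB$, (i) says that $a$ is a vertical bound from $f$ to $g$. By (ii) and \eqref{eq:R}, $\nm f\le a+d(g,h)$ for every $h$. Lemma~\ref{lem:shift} then gives $d(f,h)\le a+d(g,h)$.
\end{proof}

Taking $a=d(x,y)\ominus\nm y$ in $\theta_\tA\subseteq q_\tA$ yields, at every type, the strengthened triangle inequality $d(x,z)\le(d(x,y)\ominus\nm y)+d(y,z)$.

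\section{Partial Metrics at All Types?}
\label{sec:eta}

In this section we explain why the relations $\eta_\tA$ of \cite[Section~7]{DHP25} are left out. We refer to the May 2025 text.

One has $\eta_\real=\rho_\real$. A triple $(f,a,g)$ is in $\eta_{\tA\Rightarrow\tB}$ if there are $a_1,a_2\in\Q_{\tA\Rightarrow\tB}$ with $a_1+a_2\le a$ such that $(fx,a_1\,x\,b,fy)$ and $(fy,a_2\,x\,b,gy)$ are in $\eta_\tB$ for all $(x,b,y)\in\eta_\tA$. At the types $\real\Rightarrow\real$ and $\real\Rightarrow\real\Rightarrow\real$, the relation $\eta$ is therefore given by the distance
\[
p(f,g)\,x\,b=\sup_{|x-y|\le b}p(fx,fy)+\sup_{|x-y|\le b}p(fy,gy).
\]
The proposition in question asserts the two inequalities
\[
p(f,h)+p(g,g)\le p(f,g)+p(g,h),\qquad p(f,h)\le p(f,g)+\bigl(p(g,h)\ominus p(g,g)\bigr).
\]

\begin{example}
Both fail at type $\real\Rightarrow\real\Rightarrow\real$. Let $\bar r$ be the constant function with value $r$. Put $f\,0=g\,0=\mathrm{id}$, put $f\,w=\overline{-1}$ and $g\,w=\bar0$ for $w\ne0$, and put $h\,w=\mathrm{id}$ for all $w$. At the arguments $(0,b)$, the distances we need at type $\real\Rightarrow\real$ are
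\[
\begin{array}{llll}
p(\mathrm{id},\mathrm{id})=b, & p(\mathrm{id},\bar0)=2b, & p(\mathrm{id},\overline{-1})=2b+1, & p(\bar0,\bar0)=0,\\
p(\bar0,\mathrm{id})=b, & p(\overline{-1},\bar0)=1, & p(\overline{-1},\mathrm{id})=b+1.
\end{array}
\]
At the arguments $(0,c,0,b)$, the distances $p(g,g)$ and $p(g,h)$ both equal $3b$ if $c>0$, and both equal $2b$ if $c=0$. Their residual thus vanishes on all such arguments, as witnessed by the element that is $0$ there and $+\infty$ elsewhere. At $(0,1,0,1)$ we have $p(f,g)=3+1$ and $p(f,h)=3+2$, so the two inequalities read $8\le7$ and $5\le4$.
\end{example}

\section{Related Work}

Differential logical relations, with a fundamental lemma and a cartesian closed category, first appear in \cite{DGY19}, for a symmetric relation. Proving such a lemma by induction on terms is the standard method. Formula \eqref{eq:dist} is due to Pistone \cite{Pis21}, who works without \eqref{eq:R} and without monotonicity. Dagnino and Gavazzo \cite{DG} obtain differential logical relations from a general fibrational construction.

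The closest work is \cite{DHP25}, to which the definitions and the results reproved here belong. Lemma~\ref{lem:shift} isolates an estimate that occurs there inside the inductive proof that $\gamma_\tA\subseteq q_\tA$. Stating it once, for arbitrary spaces, is what frees Theorem~\ref{thm:approx} from that induction. The extended version \cite{DHP26} again derives the fundamental lemma from cartesian closure. It also establishes indistancy, strong transitivity and weak symmetry properties of types. We claim no priority for the properties of the first two kinds in Section~\ref{sec:qm}, and we do not treat the third. Our detailed comparison of proofs is with \cite{DHP25}; for \cite{DHP26} we rely on the account given in its opening sections.

Reasoning with sets of nearby points also has precedents. Discs are used informally in \cite{DHP26} to motivate the relation at function types, and Geoffroy and Pistone \cite{GP21} interpret types by means of sets of approximations. Lemma~\ref{lem:set} is modelled on continuous convergence \cite{CF65}, where a filter of functions is applied to a filter of points. Axiom \eqref{eq:R} plays the part of Kent's axiom \cite{Kent64}, which allows the limit point to be adjoined to a convergent filter.

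\section{Conclusion}

The two-clause definition of \cite{DHP25} is the usual one-clause definition, read on sets that contain their centre. In that form the fundamental lemma needs one use of the induction hypothesis per subterm, whereas a pointwise induction needs two for each abstraction. The same currying lemma gives the closed structure, so the fundamental lemma need not pass through the category. Transitivity and the bound on distances between functions are instances of one inequality, and only the description of the observational quasi-metric needs an inductive argument about self-distances. It would be interesting to see whether applying sets to balls also simplifies differential logical relations for languages with effects.

\end{document}
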